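\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\Hm}{\mathbb H}
\newcommand{\Id}{\mathrm I_n}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\EEE}{\mathscr E}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[A short proof for Lipschitz obstacle problems]{A short proof of free boundary
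regularity for obstacle problems with Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Focardi, Gelli and Spadaro on the
free boundary of obstacle problems with Lipschitz coefficients and H\"older continuous
right-hand side. It uses neither the formulas of Weiss and Monneau nor an epiperimetric
inequality. Regular points are treated by comparison with two harmonic functions on
half-balls, and singular points by an ordinary differential equation for the average of
the Hessian. The classification of blow-ups is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the structure theorem of \cite{FGS} for obstacle
problems with Lipschitz coefficients directly from linear elliptic theory. In an obstacle
problem one minimizes an energy among the functions lying above a given one. The main
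question is the shape of the \emph{free boundary}, which separates the region where the
constraint is active from the region where it is not. The books \cite{FR,PSU} describe the
classical theory. For the zero obstacle, the result is the following.

\begin{theorem}\label{t:main}
Let $\Om\subset\R^n$ be a smooth bounded open set, and let $\A$ be a Lipschitz, symmetric
and uniformly elliptic matrix field on $\Om$. Let $f\in C^{0,\alpha}(\Om)$,
$\alpha\in(0,1]$, satisfy $f\ge c_0>0$, and let $0\le g\in H^{1/2}(\de\Om)$. Denote by $u$
the minimizer of
\[
\EEE[v]:=\int_\Om\big(\langle\A\nabla v,\nabla v\rangle+2fv\big)\,dx
\]
among the nonnegative $v\in H^1(\Om)$ with trace $g$. Then $u\in C^{1,\gamma}_\loc(\Om)$
for all $\gamma<1$. The free boundary $\Gamma_u:=\de\{u=0\}\cap\Om$ is the disjoint union
of the sets $\Reg(u)$ and $\Sing(u)$ of Definition~\ref{d:reg}, and
\begin{itemize}
\item[(i)] $\Reg(u)$ is open in $\Gamma_u$ and is locally a $C^{1,\beta}$ hypersurface,
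with $\beta=\alpha$ if $\alpha<1$, and with any $\beta<1$ if $\alpha=1$;
\item[(ii)] $\Sing(u)=\bigcup_{k=0}^{n-1}S_k$, where each $S_k$ is covered by countably
many $k$-dimensional submanifolds of class $C^1$.
\end{itemize}
Moreover, $u$ has a unique blow-up at every point of $\Gamma_u$.
\end{theorem}

For the Laplacian this picture is due to Caffarelli \cite{Ca77,Ca98}, and a variational
approach was developed by Weiss \cite{Weiss} and Monneau \cite{Mo03}. Focardi, Gelli and
Spadaro \cite{FGS} proved Theorem~\ref{t:main}, with some exponent $\beta>0$. They
established variable coefficient versions of the monotonicity formulas of Weiss and
Monneau, and combined them with two quoted results: Caffarelli's classification of global
solutions and Weiss' epiperimetric inequality. The two formulas were later derived more
simply, and for rougher coefficients, in \cite{FGeS,AF}. The free boundary analysis there
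remains that of \cite{FGS} and rests on the same two results. A direct proof of the
epiperimetric inequality is given in \cite{CSV}. Savin and Yu \cite{SY} study singular
points without monotonicity formulas, for fully nonlinear operators, by a finer iteration
that involves the thin obstacle problem.

Our proof needs no energy estimate, no homogeneity of blow-ups and no boundary Harnack
principle, and it quotes no result on free boundaries. As in \cite{FGeS}, interior
$W^{2,p}$ estimates let us regard the variable coefficients as an error term in the
equation for the Laplacian. Three short arguments remain.

First, a solution that is close to a half-space solution is much closer to another one in
a smaller ball (Proposition~\ref{p:flat}). This follows from two applications of the
maximum principle, and it replaces the epiperimetric inequality. The scheme is the
improvement of flatness familiar from De Silva's work \cite{DS} on the one-phase problem.
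Expansions at regular points of the kind it yields were obtained for the Laplacian, by a
different method, in \cite{Mo09}.

Second, a global solution is either a quadratic polynomial or blows up to a half-space
solution (Proposition~\ref{p:dichotomy}). This dichotomy, its derivation from convexity,
and the compactness argument by which we apply it are Caffarelli's \cite{Ca77,Ca98}. We
include a brief proof, based on the known subharmonicity of the negative part of second
differences (cp.~\cite[Chapter~5]{FR}) and on Green's identity in a half-ball.

Third, at singular points the average of the Hessian over $B_r$ almost does not move away
from a positive definite matrix of trace one as $r$ decreases
(Proposition~\ref{p:hessian}). This finite-dimensional substitute for Monneau's formula is
due to Chen, Feng, Li and Wang \cite{CFLW}, who found it for the Laplacian in the
superconductivity problem, building on \cite{ASW,IMN,CFL}. We observe that it tolerates
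the error term. We also use the sign of $u$ to replace the spectral gap argument of
\cite{CFLW} for uniform convergence by a single convex combination.

The note is organized as follows. Section~\ref{s:prel} lists the linear estimates we rely
on and derives the equation for $u$. Section~\ref{s:est} contains the estimates on the
flatness and on the averaged Hessian. In Section~\ref{s:fb} we classify the blow-ups, show
that they are unique, and deduce Theorem~\ref{t:main} from Theorems~\ref{t:regular}
and~\ref{t:singular}.

\section{Preliminaries}\label{s:prel}

Our standing assumptions on $\A=(a_{ij})$ and $f$ are:
\begin{itemize}
\item[(H1)] $\A$ is Lipschitz continuous on $\Om$;
\item[(H2)] $\A(x)$ is symmetric, with eigenvalues in $[\lambda^{-1},\lambda]$, for all
$x\in\Om$;
\item[(H3)] $f\in C^{0,\alpha}(\Om)$ with $0<\alpha<1$, and $f\ge c_0>0$.
\end{itemize}
The case $\alpha=1$ of Theorem~\ref{t:main} follows by lowering the exponent. We write
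$y=(y',y_n)$, $\nu(y):=y/|y|$, $t^\pm:=\max\{\pm t,0\}$ and $\omega_n:=|B_1|$. The
Euclidean product of matrices is denoted by a colon, and its norm by $|\cdot|$. We fix
$p:=2n$, so that $W^{2,p}(B_1)$ embeds compactly in $C^1(\overline B_1)$.

Besides the weak maximum principle and elementary properties of harmonic and convex
functions, we use the following three results.
\begin{itemize}
\item[(E1)] \emph{Harnack and $W^{2,q}$ estimates} \cite[Theorems 8.8, 8.17, 8.18, 9.11 and
Lemma 9.16]{GT}. Let $\A$ satisfy (H1)--(H2) in $B_2$, and let $0\le w\in H^1(B_2)$ solve
$\dv(\A\nabla w)=F\in L^\infty(B_2)$. Then, for $1<q<\infty$,
\[
\|w\|_{W^{2,q}(B_1)}\le C\big(w(0)+\|F\|_{L^\infty(B_2)}\big),
\]
where $C$ depends only on $n$, $q$, $\lambda$ and a bound for the Lipschitz constant of
$\A$.
\item[(E2)] \emph{Alexandrov's maximum principle} \cite[Theorem 9.1]{GT}. Let
$D\subset B_1$ be open, and let $w\in W^{2,n}_\loc(D)\cap C(\overline D)$ satisfy $w\le0$
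on $\de D$ and $\Delta w\ge-|F|$ a.e.\ in $\{w>0\}$. Then $w\le C(n)\|F\|_{L^n(D)}$ in $D$.
\item[(E3)] \emph{Whitney's extension theorem} \cite[Section 6.5]{EG}. Let $K\subset\R^n$
be compact, and let $K\ni x\mapsto\Q_x\in\R^{n\times n}$ be continuous, with
$\Q_x(z-x)=o(|z-x|)$ uniformly for $x,z\in K$. Then there is $F\in C^1(\R^n,\R^n)$ such
that $F(x)=0$ and $\nabla F(x)=\Q_x$ for all $x\in K$.
\end{itemize}

The next two statements are standard, and we recall their proofs.

\begin{proposition}\label{p:pde}
The minimizer $u$ belongs to $W^{2,q}_\loc(\Om)$ for all $q<\infty$, hence to
$C^{1,\gamma}_\loc(\Om)$ for all $\gamma<1$, and
\begin{equation}\label{e:pde}
\dv(\A\nabla u)=f\chi_{\{u>0\}}\quad\text{a.e.\ in }\Om.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(\Om)$ and $t>0$. Both $u+t\varphi$ and $(u-t\varphi)^+$ are
competitors, and
\[
\EEE[(u-t\varphi)^+]\le\EEE[u]-2t\int_\Om\langle\A\nabla u,\nabla\varphi\rangle\,dx+O(t^2).
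\]
Letting $t\downarrow0$ we find $0\le\dv(\A\nabla u)\le f$ in distributions, and (E1) gives
the regularity. In the open set $\{u>0\}$ variations of both signs are allowed, so
$\dv(\A\nabla u)=f$ there. On $\{u=0\}$ we have $\nabla u=0$, and hence $\nabla^2u=0$ a.e.
\end{proof}

\begin{lemma}\label{l:nondeg}
There is $\theta>0$ such that $\sup_{B_s(z)}u\ge\theta s^2$ whenever
$z\in\overline{\{u>0\}}$ and $B_s(z)\subset\Om$.
\end{lemma}

\begin{proof}
By approximation we may assume that $u(z)>0$ and $\overline B_s(z)\subset\Om$. For small
$\theta$, the function $w:=u-\theta|\cdot-z|^2$ satisfies
$\dv(\A\nabla w)\ge c_0-C\theta\ge0$ in $B_s(z)\cap\{u>0\}$. It is positive at $z$ and
nonpositive on $\{u=0\}$. By the maximum principle it is positive at some point of
$\de B_s(z)$.
\end{proof}

\section{Estimates on the flatness and on the averaged Hessian}\label{s:est}

Throughout this section $K$ is a compact subset of $\Gamma_u$. Constants may depend on $K$
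and on the data, but not on the point $x\in K$ or on the scale $r$.

\subsection{Notation and preliminary results}
As in \cite{FGS}, we normalize the coefficients at $x$ by means of the matrix
$\LL(x):=f(x)^{-1/2}\A(x)^{1/2}$. It is continuous in $x$, and it is bounded together with
its inverse. Set
\[
U_x(y):=u(x+\LL(x)y),\qquad G_x:=\Delta U_x-\chi_{\{U_x>0\}},\qquad
u_{x,r}(y):=\frac{U_x(ry)}{r^2}.
\]
Thus $\Delta u_{x,r}=\chi_{\{u_{x,r}>0\}}+G_x(r\,\cdot)$.

\begin{lemma}\label{l:freeze}
There are $r_K,\theta\in(0,1)$ and $C>0$ such that, for $x\in K$ and $r\le r_K$,
\begin{itemize}
\item[(a)] $\|u_{x,r}\|_{W^{2,p}(B_1)}\le C$;
\item[(b)] $\|G_x(r\,\cdot)\|_{L^n(B_1)}\le Cr^\alpha$;
\item[(c)] $\sup_{B_s(y)}u_{x,r}\ge\theta s^2$ if $y\in\overline{\{u_{x,r}>0\}}$ and
$B_s(y)\subset B_1$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $s$, the function $s^{-2}u(x+s\,\cdot)$ vanishes at the origin and is bounded in
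$W^{2,p}(B_1)$ by \eqref{e:pde} and (E1). Taking $s=r\sup|\LL|$ and changing variables, we
get (a). The same change of variables turns Lemma~\ref{l:nondeg} into (c). Finally, at
$z=x+r\LL(x)y$ we have $f(x)\Delta u_{x,r}(y)=\A(x):\nabla^2u(z)$, so \eqref{e:pde} gives
\[
f(x)G_x(ry)=(\A(x)-\A(z)):\nabla^2u(z)-\sum_{i,j}\de_ia_{ij}(z)\de_ju(z)
+(f(z)-f(x))\chi_{\{u>0\}}(z).
\]
Hence $|G_x(r\,\cdot)|\le C(r|\nabla^2u_{x,r}|+r|\nabla u_{x,r}|+r^\alpha)$ in $B_1$, and
(b) follows from (a).
\end{proof}

\subsection{Improvement of flatness}
Let $\mathcal A$ be the set of affine functions $\ell$ on $\R^n$ with $|\nabla\ell|=1$.
For $\ell\in\mathcal A$ put $h_\ell:=\frac12(\ell^+)^2$, so that
$\Delta h_\ell=\chi_{\{h_\ell>0\}}$. We call $h_\ell$ a \emph{half-space solution} when
$\ell(0)=0$.

\begin{proposition}\label{p:flat}
There are $\eps_0,C_0>0$ with the following property. Let $x\in K$, $r\le r_K$,
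$\ell\in\mathcal A$ and $0<\eps\le\eps_0$, and assume that $|u_{x,r}-h_\ell|\le\eps$ in
$B_1$. Then $|\ell(0)|\le C_0\sqrt\eps$, and there is $\bar\ell\in\mathcal A$ such that
$|\bar\ell-\ell|\le C_0\eps$ in $B_1$ and
\begin{equation}\label{e:flat}
|u_{x,r}-h_{\bar\ell}|\le C_0\big(\eps\rho^3+\eps^{3/2}+r^\alpha\big)
\quad\text{in }B_\rho,\quad\text{for all }\rho\le\tfrac14.
\end{equation}
\end{proposition}

\begin{proof}
Write $v:=u_{x,r}$, $G:=G_x(r\,\cdot)$ and $w:=v-h_\ell$, and rotate so that
$\nabla\ell=e_n$. Set $s:=\sqrt{2\eps/\theta}$ and $\sigma:=2s$, and choose $\eps_0$ so
that $\sigma\le1/16$.

Where $\ell>s$ we have $h_\ell>\eps$, and so $v>0$. If $y\in B_{7/8}$ and $\ell(y)\le-s$,
then $v\le\eps<\theta s^2$ in $B_s(y)$, and so $y\notin\overline{\{v>0\}}$ by
Lemma~\ref{l:freeze}(c). As $0\in\de\{v>0\}$, it follows that $|\ell(0)|\le s$, and then
\begin{equation}\label{e:strip}
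w=0\ \text{ in }B_{7/8}\cap\{y_n\le-\sigma\},\qquad
\Delta w=G\ \text{ in }B_1\cap\{y_n>\sigma\}.
\end{equation}
Moreover, $v>0$ where $w>0$, and $h_\ell>0$ where $w<0$. Therefore
\begin{equation}\label{e:sub}
\Delta(\pm w)\ge-|G|\quad\text{a.e.\ in }\{\pm w>0\}.
\end{equation}

We first show that $w$ is much smaller than $\eps$ in the strip $\{|y_n|\le\sigma\}$. Let
$\phi\ge0$ be harmonic in the half-ball $B_{3/4}(-\sigma e_n)\cap\{y_n>-\sigma\}$, with
boundary values $|w|$. By \eqref{e:strip} it vanishes on the flat part of the boundary.
Its odd reflection is thus harmonic and bounded by $\eps$ in the whole ball, so that
$|\nabla\phi|\le C\eps$ in $B_{5/8}(-\sigma e_n)$. By \eqref{e:sub}, (E2) and
Lemma~\ref{l:freeze}(b), we have $\pm w-\phi\le Cr^\alpha$ in the half-ball. Together with
\eqref{e:strip}, this gives
\begin{equation}\label{e:eta}
|w|\le\eta:=C(\eps^{3/2}+r^\alpha)\quad\text{in }
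\overline B_{1/2}(\sigma e_n)\cap\{y_n\le\sigma\}.
\end{equation}

Next, let $\psi$ be harmonic in $D:=B_{1/2}(\sigma e_n)\cap\{y_n>\sigma\}$, with boundary
values $\operatorname{sign}(w)(|w|-\eta)^+$. These values differ from $w$ by at most
$\eta$, so \eqref{e:strip} and (E2) yield $|w-\psi|\le\eta+Cr^\alpha\le C\eta$ in $D$. By
\eqref{e:eta}, $\psi$ vanishes on the flat part of $\de D$, and we reflect it oddly as
before. Its second order Taylor polynomial at $\sigma e_n$ is odd in $y_n-\sigma$. It is
therefore of the form $(y_n-\sigma)\,m(y')$, with $m$ affine and
$|m(0)|+|\nabla m|\le C\eps$. In $D\cap B_\rho$ the remainder is at most
$C\eps|y-\sigma e_n|^3\le C\eps\rho^3$. Using \eqref{e:eta} for $y_n\le\sigma$, and the
bound $|\ell^+-(y_n-\sigma)^+|\le2\sigma$, we obtain
\[
|w-\ell^+m|\le C(\eps\rho^3+\eta)\quad\text{in }B_\rho.
\]

Finally, $\bar\ell:=(\ell+m)/\sqrt{1+|\nabla m|^2}$ belongs to $\mathcal A$, because $m$
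does not depend on $y_n$. In $B_1$ we have $\bar\ell=\ell+m+O(\eps^2)$. Since
$t\mapsto\frac12(t^+)^2$ has the Lipschitz derivative $t^+$, it follows that
$h_{\bar\ell}=h_\ell+\ell^+m+O(\eps^2)$. This proves \eqref{e:flat}.
\end{proof}

\subsection{Derivative of the averaged Hessian}
For $x\in K$ and $r\le r_K$, let $\M_x(r)$ be the symmetric matrix of trace one that has
the same trace-free part as
\[
\fint_{B_r}\nabla^2U_x\,dy=\fint_{B_1}\nabla^2u_{x,r}\,dy
=\frac1{\omega_n}\int_{\de B_1}\nabla u_{x,r}\otimes\nu\,d\HH .
\]
The last expression shows that $\M_x(r)$ is uniformly bounded, and that it is continuous
in $x$ for fixed $r$. Let $\mathcal Q$ be the set of positive semidefinite symmetric
matrices of trace one. When $G_x\equiv0$, the next result follows from
\cite[Section 3.1]{CFLW}.

\begin{proposition}\label{p:hessian}
Let $x\in K$, $R\le r_K$ and $\B\in\mathcal Q$. Assume that, for all $r\le R$,
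\begin{equation}\label{e:contact}
\langle\M_x(r)y,y\rangle\le\langle\B y,y\rangle
\quad\text{for }y\in\de B_1\cap\{u_{x,r}=0\}.
\end{equation}
Then $|\M_x(r)-\B|^2\le|\M_x(R)-\B|^2+CR^\alpha$ for all $r\le R$.
\end{proposition}

\begin{proof}
We drop the index $x$. For $0<r<s\le R$, let $\zeta\in C^{1,1}(\R^n)$ be the radial
function supported in $\overline B_s$ with
\[
\nabla\zeta(y)=\big(\max\{|y|,r\}^{-n}-\max\{|y|,s\}^{-n}\big)\,y .
\]
Then $\Delta\zeta=n(r^{-n}\chi_{B_r}-s^{-n}\chi_{B_s})$. Moreover, for every trace-free
symmetric $\Hm$,
\[
\Hm:\nabla^2\zeta=-n|y|^{-n}\langle\Hm\nu,\nu\rangle\,\chi_{B_s\setminus B_r}.
\]
Integration by parts gives $\int\Delta\zeta\,\nabla^2U=\int\Delta U\,\nabla^2\zeta$, and
hence
\[
(\M(s)-\M(r)):\Hm=\frac1{\omega_n}\int_{B_s\setminus B_r}
\frac{\langle\Hm\nu,\nu\rangle}{|y|^n}\,\Delta U\,dy .
\]
In particular $\M$ is locally absolutely continuous. Now $\Delta U=1-\chi_{\{U=0\}}+G$,
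and $\langle\Hm\nu,\nu\rangle$ has zero mean on spheres. So, for a.e.\ $r$ and all such
$\Hm$,
\[
\M'(r):\Hm=\frac1{\omega_nr^n}\int_{\de B_r}
\langle\Hm\nu,\nu\rangle\big(G-\chi_{\{U=0\}}\big)\,d\HH .
\]
Choose $\Hm=\M(r)-\B$. By \eqref{e:contact}, the term containing $\chi_{\{U=0\}}$ is
nonnegative. Therefore
\[
\frac d{dr}|\M(r)-\B|^2\ge-\frac C{r^n}\int_{\de B_r}|G|\,d\HH .
\]
To conclude we integrate over $(r,R)$, noting that
$\int_{B_R}|y|^{-n}|G|\,dy\le C\sum_{k\ge0}(2^{-k}R)^\alpha$ by Lemma~\ref{l:freeze}(b)
applied on dyadic annuli.
\end{proof}

\section{Regularity of the free boundary}\label{s:fb}

\subsection{Blow-ups}
For a function $v$ on $\R^n$ we write $v_R:=R^{-2}v(R\,\cdot)$. By a \emph{global
solution} we mean a nonnegative $v\in W^{2,p}_\loc(\R^n)$ such that
\[
\Delta v=\chi_{\{v>0\}},\qquad 0\in\de\{v>0\},\qquad
\sup_{R>0}\|v_R\|_{W^{2,p}(B_1)}<\infty .
\]
The last condition implies $v\le C|y|^2$ and $|\nabla v|\le C|y|$.

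\begin{lemma}\label{l:compact}
Let $K\subset\Gamma_u$ be compact, $x_j\in K$ and $r_j\to0$. Then a subsequence of
$(u_{x_j,r_j})$ converges in $C^1_\loc(\R^n)$ to a global solution.
\end{lemma}

\begin{proof}
Since $(u_{x,r})_R=u_{x,Rr}$, Lemma~\ref{l:freeze}(a) provides a limit $v\ge0$, with
$v(0)=0$ and with the required bound on $v_R$. By (b), $\Delta v=1$ in the open set
$\{v>0\}$, while $\nabla^2v=0$ a.e.\ on $\{v=0\}$. By (c), $0\in\de\{v>0\}$.
\end{proof}

\begin{definition}\label{d:reg}
A \emph{blow-up} at $x\in\Gamma_u$ is a $C^1_\loc$ limit of $u_{x,r_j}$, for some
$r_j\to0$. We let $\Reg(u)$ be the set of points at which some blow-up is a half-space
solution, and we put $\Sing(u):=\Gamma_u\setminus\Reg(u)$.
\end{definition}

\subsection{Classification of global solutions}

\begin{lemma}\label{l:convex}
Global solutions are convex.
\end{lemma}

\begin{proof}
Let $v$ be a global solution, $e$ a unit vector, and
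$d_t:=v(\cdot+te)+v(\cdot-te)-2v$. In the open set $\{d_t<0\}$ we have $v>0$, and hence
$\Delta d_t\le1+1-2=0$. Thus $d_t^-$ is subharmonic in $\R^n$. So is
$w:=(\de_{ee}v)^-$, which is the $L^1_\loc$ limit of $t^{-2}d_t^-$ as $t\to0$. The mean
value inequality on large balls and the bound on $v_R$ give
\[
m:=\operatorname*{ess\,sup}_{\R^n}w\le\liminf_{R\to\infty}\fint_{B_R}w\,dy<\infty .
\]
As $w\le m$, this forces $w(R\,\cdot)\to m$ in $L^1(B_1)$ as $R\to\infty$. If $m>0$, then
$\de_{ee}v_R\to-m$ in measure in $B_1$. A weak limit $v_\infty$ of a subsequence of
$(v_R)$ in $W^{2,p}(B_1)$ then satisfies $\de_{ee}v_\infty\equiv-m$, which contradicts
$v_\infty\ge0=v_\infty(0)$. Hence $m=0$.
\end{proof}

\begin{proposition}\label{p:dichotomy}
Let $v$ be a global solution. Then either $v(y)=\frac12\langle\B y,y\rangle$ for some
$\B\in\mathcal Q$, or $v_r$ converges in $C^1_\loc(\R^n)$ to a half-space solution as
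$r\to0$.
\end{proposition}

\begin{proof}
If $\Lambda:=\{v=0\}$ has measure zero, then $\Delta v=1$ and $0\le v\le C|y|^2$, and
Liouville's theorem gives the first alternative.

Otherwise the convex set $\Lambda$ contains a ball $B_{2\delta}(-e)$, for some
$e\in\R^n$. Since $0\in\de\Lambda$, we may rotate so that $\Lambda\subset\{y_n\le0\}$, and
then $\langle e,e_n\rangle>0$. For $y,\xi\in B_\delta$ we have $y+\xi-e\in\Lambda$, so
convexity yields $\langle\nabla v(y),\xi-e\rangle\le0$. This means that
\begin{equation}\label{e:cone}
w:=\langle\nabla v,e\rangle\ge\delta|\nabla v|\quad\text{in }B_\delta .
\end{equation}
The function $w$ is harmonic in $\{y_n>0\}$. It is also Lipschitz, because convexity and
$\Delta v\le1$ imply $0\le\nabla^2v\le\Id$. Put $B_r':=B_r\cap\{y_n=0\}$ and
$\Sigma_r:=\de B_r\cap\{y_n>0\}$. As $|w|\le C|y|$, the quantity
$\mu(r):=r^{-n-1}\int_{\Sigma_r}w\,y_n\,d\HH$ is bounded. By Green's identity in the
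half-ball,
\[
\mu'(r)=\frac1{r^{n+1}}\int_{\Sigma_r}(y_n\de_\nu w-w\,\de_\nu y_n)\,d\HH
=-\frac1{r^{n+1}}\int_{B_r'}w\,d\HH .
\]
Thus $\mu$ is monotone on $(0,\delta)$ and has a finite limit at $0$. By \eqref{e:cone},
\[
\delta\int_{B_1'}|\nabla v_r|\,d\HH\le\frac1{r^n}\int_{B_r'}w\,d\HH
\le C\big(\mu(r)-\mu(2r)\big)\longrightarrow0\quad\text{as }r\to0 .
\]

Let $v_0$ be any $C^1_\loc$ limit of $v_{r_j}$, with $r_j\to0$. The last estimate, applied
at the scales $Rr_j$ for every $R>0$, shows that $\nabla v_0=0$ on $\{y_n=0\}$, and so
$v_0=0$ there. By \eqref{e:cone}, the function $v_0\ge0$ is nondecreasing in the direction
$e$, hence it vanishes in $\{y_n\le0\}$. Also, $\Delta v_0=1$ in $\{y_n>0\}$. Therefore
$v_0-\frac12(y_n^+)^2$ is of class $C^1$ and harmonic off a hyperplane, so it is harmonic
in $\R^n$. As it vanishes in a half-space, it is identically zero.
\end{proof}

\subsection{Uniqueness of blow-ups}
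We begin by iterating Proposition~\ref{p:flat}.

\begin{proposition}\label{p:reg}
For every compact $K\subset\Gamma_u$ there are $\eps_1,r_1,C>0$ with the following
property. Let $x\in K$ and $r\le r_1$, and assume that $|u_{x,r}-h|\le\eps_1$ in $B_1$ for
some half-space solution $h$. Then there is a unit vector $e_x$ such that
\begin{equation}\label{e:rate}
\big|u_{x,r}(y)-\tfrac12(\langle e_x,y\rangle^+)^2\big|\le C|y|^{2+\alpha}
\quad\text{in }B_1 .
\end{equation}
In particular $x\in\Reg(u)$, and the blow-up at $x$ is unique.
\end{proposition}

\begin{proof}
Since $\alpha<1$, we can choose in turn $\rho\le1/4$, $\eps_1\le\eps_0$ and $r_1\le r_K$
so that
\begin{equation}\label{e:choice}
C_0\big(\rho^3+\eps_1^{1/2}+r_1^\alpha/\eps_1\big)\le\rho^{2+\alpha}.
\end{equation}
Starting from $h=h_{\ell_0}$, we construct $\ell_k\in\mathcal A$ such that
\begin{equation}\label{e:induction}
|u_{x,r}-h_{\ell_k}|\le\eps_1\rho^{k(2+\alpha)}\quad\text{in }B_{\rho^k}.
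\end{equation}
Given $\ell_k$, apply Proposition~\ref{p:flat} to $u_{x,\rho^kr}$ and
$\rho^{-k}\ell_k(\rho^k\cdot)$, with $\eps=\eps_1\rho^{k\alpha}$. By \eqref{e:choice}, the
right-hand side of \eqref{e:flat} is at most $\eps\rho^{2+\alpha}$. Scaling back, we
obtain $\ell_{k+1}$, together with the bounds
\[
|\ell_k(0)|\le C\rho^k,\qquad
|\ell_{k+1}(0)-\ell_k(0)|+\rho^k|\nabla\ell_{k+1}-\nabla\ell_k|\le C\rho^{k(1+\alpha)}.
\]
Hence $\ell_k$ converges to a linear function $\ell=\langle e_x,\cdot\rangle\in\mathcal A$,
and $|\ell_k-\ell|\le C\rho^{k(1+\alpha)}$ in $B_{\rho^k}$. It follows that
$|h_{\ell_k}-h_\ell|\le C\rho^{k(2+\alpha)}$ in $B_{\rho^k}$, and \eqref{e:induction}
gives \eqref{e:rate}.
\end{proof}

\begin{proposition}\label{p:sing}
At every $x\in\Sing(u)$ the blow-up is unique and equals $\frac12\langle\B_xy,y\rangle$,
for some $\B_x\in\mathcal Q$. If $K\subset\Sing(u)$ is compact, then $x\mapsto\B_x$ is
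continuous on $K$, and
\begin{equation}\label{e:uniform}
\lim_{r\to0}\ \sup_{x\in K,\ |y|\le1}|\nabla u_{x,r}(y)-\B_xy|=0 .
\end{equation}
\end{proposition}

\begin{proof}
We claim that for every $\delta>0$ there is $r_\delta\in(0,r_K]$ such that, for $x\in K$
and $r\le r_\delta$,
\begin{equation}\label{e:close}
\M_x(r)\ge-\delta\,\Id,\qquad
|\nabla u_{x,r}(y)-\M_x(r)y|\le\delta\quad\text{for }|y|\le1 .
\end{equation}
Suppose that \eqref{e:close} fails along sequences $x_j\in K$ and $r_j\to0$. By
Lemma~\ref{l:compact} we may assume that $u_{x_j,r_j}$ converges to a global solution $v$.
In the second case of Proposition~\ref{p:dichotomy}, there would be $s>0$ and a half-space
solution $h$ with $|v_s-h|\le\eps_1/2$ in $B_1$. For large $j$ we would then have
$|u_{x_j,sr_j}-h|\le\eps_1$ in $B_1$, and $x_j\in\Reg(u)$ by Proposition~\ref{p:reg},
which is excluded. So $v=\frac12\langle\B y,y\rangle$ with $\B\in\mathcal Q$. But then
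$\M_{x_j}(r_j)\to\B$, and \eqref{e:close} holds for large $j$. This contradiction proves
the claim.

Now let $\delta\le1/(2n)$, $x\in K$ and $R\le r_\delta$, and set
\[
\B:=(1-2n\delta)\,\M_x(R)+2\delta\,\Id .
\]
Then $\tr\B=1$, $\B\ge\delta\,\Id$ and $|\B-\M_x(R)|\le C\delta$. If $r\le R$, $|y|=1$ and
$u_{x,r}(y)=0$, then $\nabla u_{x,r}(y)=0$, so \eqref{e:close} gives
$\langle\M_x(r)y,y\rangle\le\delta\le\langle\B y,y\rangle$. Thus
Proposition~\ref{p:hessian} applies, and it yields
\[
|\M_x(r)-\M_x(R)|\le C(\delta+R^{\alpha/2})
\quad\text{for all }x\in K\text{ and }r\le R\le r_\delta .
\]
Hence the continuous functions $x\mapsto\M_x(r)$ converge uniformly on $K$, as $r\to0$, to
a continuous limit $\B_x$. By \eqref{e:close}, $\B_x\in\mathcal Q$ and \eqref{e:uniform}
holds. Since $u_{x,r}(0)=0$ and $(u_{x,r})_R=u_{x,Rr}$, this also identifies the blow-up.
\end{proof}

\subsection{Regular free boundary points}

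\begin{theorem}\label{t:regular}
Let $0\in\Reg(u)$. Then, near the origin, $\Gamma_u$ consists of regular points and is the
graph of a $C^{1,\alpha}$ function.
\end{theorem}

\begin{proof}
Let $K$ be a compact neighborhood of $0$ in $\Gamma_u$. Fix $r\le r_1$ and a half-space
solution $h$ with $|u_{0,r}-h|\le\eps_1/2$ in $B_1$. As $u$ and $\LL$ are continuous,
Proposition~\ref{p:reg} applies with this $r$ at all $x\in\Gamma_u$ close to $0$. These
points are therefore regular. Put $b_x:=\LL(x)^{-1}e_x$ and
$\ell_x(z):=\langle b_x,z-x\rangle$. Then $C^{-1}\le|b_x|\le C$, and for all small $s$ the
estimate \eqref{e:rate} reads
\begin{equation}\label{e:expansion}
\big|u(z)-\tfrac12(\ell_x(z)^+)^2\big|\le C|z-x|^{2+\alpha}
\quad\text{for }x\in\Gamma_u\cap B_s,\ z\in B_{7s}.
\end{equation}
Here and below $C$ may depend on the fixed $r$, but not on $s$.

Take distinct $x,\bar x\in\Gamma_u\cap B_s$, and let $d:=|x-\bar x|$. On the ball of
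radius $d$ centered at $x+2d\,b_x/|b_x|$ we have $\ell_x\ge d/C$ and, by
\eqref{e:expansion}, $|\ell_x^2-(\ell_{\bar x}^+)^2|\le Cd^{2+\alpha}$. Hence
$|\ell_x-\ell_{\bar x}^+|\le Cd^{1+\alpha}$ on this ball, which for small $s$ forces
$\ell_{\bar x}>0$ there. Since $\ell_x-\ell_{\bar x}$ is affine and
$\ell_{\bar x}(\bar x)=0$, we deduce that
\begin{equation}\label{e:holder}
|b_x-b_{\bar x}|\le C|x-\bar x|^\alpha,\qquad
|\langle b_x,\bar x-x\rangle|\le C|x-\bar x|^{1+\alpha}.
\end{equation}

Rotate so that $b_0=|b_0|e_n$, and let $Z:=\{|z'|<\tau,\ |z_n|<\tau\}$ with $\tau:=s/2$.
For small $s$ and $|z'|<\tau$, the expansion \eqref{e:expansion} at $x=0$ shows that
$u(z',\tau)>0$ and that $u\le C\tau^{2+\alpha}$ in $B_\tau((z',-\tau))$. By
Lemma~\ref{l:nondeg}, $u$ then vanishes near $(z',-\tau)$. So every vertical segment of
$Z$ meets $\Gamma_u$. On the other hand, for $x,\bar x\in\Gamma_u\cap Z$,
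\eqref{e:holder} gives $|x_n-\bar x_n|\le Cs^\alpha|x-\bar x|$, and hence
$|x_n-\bar x_n|\le|x'-\bar x'|$ if $s$ is small. Thus $\Gamma_u\cap Z$ is the graph of a
Lipschitz function $\varphi$ on $\{|z'|<\tau\}$. By the second inequality in
\eqref{e:holder}, $\varphi$ is differentiable at every point, with
$\nabla\varphi(x')=-b_x'/(b_x)_n$. By the first one, $\nabla\varphi\in C^{0,\alpha}$.
\end{proof}

\subsection{Singular free boundary points}
The last step is Caffarelli's argument in \cite{Ca98}.

\begin{definition}
For $k=0,\dots,n-1$, let $S_k:=\{x\in\Sing(u):\dim\ker\B_x=k\}$.
\end{definition}

Since $\tr\B_x=1$, these sets cover $\Sing(u)$.

\begin{theorem}\label{t:singular}
Let $0\in S_k$. Then, near the origin, $\Sing(u)$ is contained in a $k$-dimensional
submanifold of class $C^1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:regular}, $\Sing(u)$ is closed in $\Om$, so
$K:=\Sing(u)\cap\overline B_s$ is compact for small $s$. By Proposition~\ref{p:sing}, the
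matrices $\Q_x:=\LL(x)^{-1}\B_x\LL(x)^{-1}$ depend continuously on $x\in K$, and
\[
\nabla u(z)=\Q_x(z-x)+o(|z-x|)\quad\text{uniformly for }x\in K .
\]
As $\nabla u=0$ on $K$, we can apply (E3). It provides $F\in C^1(\R^n,\R^n)$ that vanishes
on $K$ and whose differential $\nabla F(0)=\Q_0$ has rank $n-k$. Choose $n-k$ components
of $F$ with linearly independent gradients at $0$. Their common zero set contains $K$, and
by the implicit function theorem it is a $k$-dimensional $C^1$ submanifold near $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The regularity of $u$ is Proposition~\ref{p:pde}, and (i) is Theorem~\ref{t:regular}.
Countably many of the neighborhoods given by Theorem~\ref{t:singular} cover $S_k$, which
proves (ii). The blow-ups are unique by Propositions~\ref{p:reg} and~\ref{p:sing}.
\end{proof}

\end{document}
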